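\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} (\emph{#2})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ss}{S^\sharp}
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}

\begin{document}

\title[The energy dispersion theorem]
{A short proof of the energy dispersion theorem for wave maps in $2+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Sterbenz and Tataru that a wave map of
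arbitrary energy from $\R^{2+1}$ into a compact manifold obeys space-time
bounds, and stays regular, if its dyadic pieces are uniformly small. We take
only the small data theory as known. Induction on energy is replaced by an
induction on the frequencies of a single solution, and bilinear restriction
theory by a Schur test against the energy flux through light cones.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns wave maps of large energy from $\R^{2+1}$ into a compact
Riemannian manifold $\cM$. Its purpose is to give a simpler proof of the
conditional regularity theorem of Sterbenz and Tataru \cite{ST}, on which their
threshold theorem \cite{ST2} rests.

We embed $\cM$ isometrically in a Euclidean space, and write
$\nabla=\nabla_{t,x}$, $\Box=\p^\alpha\p_\alpha=\p_t^2-\Delta$ and
$\cQ(u,v)=\p^\alpha u\,\p_\alpha v$. The equation is
\begin{equation}\label{wm}
 \Box\phi^a=-\cS^a_{bd}(\phi)\,\cQ(\phi^b,\phi^d).
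\end{equation}
Here $\cS_{bd}=\cS_{db}$ is the second fundamental form. It is normal to $\cM$
at points of $\cM$, and we extend it to a smooth compactly supported function.
The energy $\|\nabla\phi(t)\|_{L^2}^2$ is conserved and scale invariant. We
call a solution \emph{classical} if, up to a constant, it is a smooth function
of time with values in the Schwartz class.

The small data theory is due to Tataru \cite{Ta1} in the critical Besov space,
and in the energy space to Tao \cite{Tao} for spheres, Krieger \cite{Kr} for
the hyperbolic plane, and Tataru \cite{Ta2} for general compact targets. It
gives global solutions which depend continuously on the data and are smooth
when the data are. A \emph{finite energy wave map} is a solution with
$\nabla\phi\in C_tL^2_x$ which agrees with these solutions in every cone whose
base carries small energy. By finite speed of propagation, \cite{Ta2} has the
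following standard local form.

\begin{thm}[Local Theory]\label{t:local}
(i) On a compact time interval, a finite energy wave map $\phi$ is a limit of
classical wave maps $\phi^n$, in the sense that $\phi^n\to\phi$ in $L^2_{loc}$
and $\nabla\phi^n\to\nabla\phi$ in $C_tL^2_x$.

(ii) If finite energy data have sufficiently small energy in every ball of
radius $r$, then the solution exists for a time $\gtrsim r$. It is smooth if
the data are.
\end{thm}

Let $S$ be Tao's iteration space, and let $\Ss$ be $S$ with all Strichartz
norms added. Both are defined in Section~\ref{s:known}. The space $\Ss$ is the
one called $S$ in \cite{ST}, whose main result is as follows.

\begin{thm}[Energy Dispersion Theorem]\label{t:main}
For every $E>0$ there are $F(E)<\infty$ and $\epsilon(E)>0$ with the following
property. Let $\phi$ be a finite energy wave map on $(t_1,t_2)$, of energy at
most $E$, such that
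\begin{equation}\label{ed}
 \sup_k\|P_k\phi\|_{L^\infty((t_1,t_2)\times\R^2)}\le\epsilon(E).
\end{equation}
Then $\|\phi\|_{\Ss[I]}\le F(E)$ for all compact intervals
$I\subset(t_1,t_2)$. Moreover $\phi$ continues past each finite endpoint as a
finite energy wave map, which is smooth if $\phi$ is.
\end{thm}

Hypothesis \eqref{ed} makes the interactions of comparable frequencies small,
but it does not weaken the action of low frequencies on much higher ones. In
\cite{ST} this is overcome by induction on energy. The data are truncated in
frequency and projected back to $\cM$, and $\phi$ is compared with the
resulting second wave map. The comparison needs a linear theory for
paradifferential equations with a large connection, based on characteristic
energy estimates and a new trilinear estimate. The large data results for
hyperbolic targets of Tao \cite{Tao37} and of Krieger and Schlag \cite{KS} also
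proceed by induction on energy.

The proof below has no second solution, no truncation of data, no difference
estimates, and no linear theory for large connections. It also does without the
bilinear restriction theorem of Wolff \cite{Wo} and Tao \cite{TaoB}, through
which \eqref{ed} is exploited in \cite{ST}. It rests on three observations.

\begin{itemize}
\item \emph{One elementary bilinear estimate suffices.} Lemma~\ref{l:cone}
bounds a null form by the flux of one factor through light cones. It shows that
comparable frequencies interact weakly under \eqref{ed}. It also shows that the
action of given low frequencies on \emph{all} higher ones becomes small after a
bounded number of subdivisions of time.

\item \emph{Under \eqref{ed}, energy does not move between frequencies.} Hence
the frequency axis can be cut, once for all times, into a number of blocks
depending only on $E$, within each of which the problem has small data. We
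control the blocks in increasing order, subdividing time before each one.

\item \emph{Tao's small data gauge works for large data.} It is no longer close
to orthogonal, but it and its inverse are bounded pointwise in terms of the
energy alone.
\end{itemize}

Several ideas come from earlier work. The gauge is that of \cite{Tao}, where
the triangular structure of the equation is also pointed out. From \cite{ST} we
take the fungibility of the space $N$ and its use in transferring estimates
from free waves, the plan of proving $L^2$ smallness of null forms before $N$
smallness, and the expansion of a gauge at fixed modulation with quadratic
errors in $L^2L^\infty$. Everything we need of this is proved here. An
induction over frequency blocks appears in \cite{KS}, following Bahouri and
G\'erard \cite{BG}, as part of a concentration compactness argument.
Fungibility of the bilinear $L^2$ estimate for transverse free waves is due to
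Tao \cite{TaoI}, for use in \cite{Tao37}, and related bounds in atomic spaces
are due to Candy and Herr \cite{CH}. Both rely on the methods of bilinear
restriction theory. For earlier uses of energy estimates on cones and of
physical space methods in bilinear estimates, see \cite{TaoB,KRT}. Our
approximation by step functions is the one underlying the $U^p$ and $V^p$
spaces \cite{KT}, and our commutator argument for the energy is modelled on
\cite{CET}.

\begin{rem}
We also obtain the bound for slowly varying frequency envelopes
(Theorem~\ref{t:env}). We do not pursue two supplements to
Theorem~\ref{t:main} given in \cite{ST}, namely explicit formulas for $F$ and
$\epsilon$, and envelopes with faster decay.
\end{rem}

\subsection{How the paper is arranged}
Sections~\ref{s:known}--\ref{s:proof} form a first tier.
Section~\ref{s:known} lists the estimates we quote, Section~\ref{s:new} defines
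the gauge and states four propositions, and Section~\ref{s:proof} deduces
Theorem~\ref{t:main} from them. The second tier contains the remaining proofs:
time localization in Section~\ref{s:loc}, the bilinear estimates in
Section~\ref{s:bil}, the gauge bounds in Section~\ref{s:gauge}, the low-high
interactions in Section~\ref{s:lh}, and the consequences of energy dispersion
in Section~\ref{s:disp}.

\section{Notation, Function Spaces, and Known Estimates}\label{s:known}

\subsection{Conventions}
All constants may depend on $\cM$. The letter $\delta$ denotes a small absolute
constant, which is decreased finitely many times, and $\sigma>0$ is much
smaller than its final value. Time intervals $I,J$ are compact, $\chi_J$ is the
indicator function, and $[J]$ marks a norm taken over $J\times\R^2$. We write
$L^qL^r=L^q_tL^r_x$ and $u^y(t,x)=u(t,x-y)$.

The Littlewood-Paley multiplier $P_k$ has a real radial symbol supported in
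$2^{k-1}\le|\xi|\le2^{k+1}$. We put $\phi_k=P_k\phi$ and
$\phi_{<k}=P_{<k}\phi$, the latter including the constant at infinity. A
function has \emph{frequency $2^k$} if its spatial Fourier support lies in
$|\xi|\sim2^k$. The multiplier $Q_j$ localizes smoothly to modulation
$||\tau|-|\xi||\sim2^j$. We denote by $\Lambda_j$ a smooth space-time
multiplier supported in $|(\tau,\xi)|\le2^{j-20}$ and equal to $1$ on the ball
of half that radius. Thus
\begin{equation}\label{chi}
 \|\chi_J-\Lambda_j\chi_J\|_{L^q_t}\ls2^{-j/q}.
\end{equation}

\subsection{The spaces}
Following \cite{Tao} we set
\begin{gather*}
 \|u\|_S^2=\|u\|_{L^\infty}^2+\sum_k\|u\|_{S_k}^2,\\
 \|u\|_{S_k}=\|\nabla P_ku\|_{L^\infty L^2}
 +\sup_j2^{j/2}\|Q_j\nabla P_ku\|_{L^2}+\sup_{j<k-20}\|u\|_{S[k;j]}.
\end{gather*}
Here $\|u\|_{S[k;j]}^2=\sup_\pm\sum_\kappa
\|Q^\pm_{<j}P_{k,\pm\kappa}u\|_{S[k,\kappa]}^2$, where $\kappa$ runs over arcs
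of length $2^{(j-k)/2}$ and $S[k,\kappa]$ is the null frame norm of
\cite{Tao}. It enters our proof only through Proposition~\ref{p:known}. The
$\Ss$ norm is obtained by adding to $\|u\|_{S_k}$ the quantity
\[
 \sup_{2/q+1/r\le1/2}2^{(\frac1q+\frac2r-1)k}\|\nabla P_ku\|_{L^qL^r}.
\]
Next, $\|H\|_N^2=\sum_k\|P_kH\|_{N_k}^2$, where $N_k$ is generated by three
kinds of atoms of frequency $2^k$:
\begin{itemize}
\item functions with $\|H\|_{L^1L^2}\le1$;
\item functions of modulation $\sim2^j$ with $\|H\|_{L^2}\le2^{j/2}$;
\item null frame atoms $H=\sum_\kappa H_\kappa$, of modulation $\ls2^j$ near
one half of the cone. The pieces are localized to the arcs above, and
$\sum_\kappa\operatorname{dist}(\omega,\kappa)^{-2}
\|H_\kappa\|_{L^1_{t_\omega}L^2_{x_\omega}}^2\le1$ in null coordinates attached
to directions $\omega=\omega(\kappa)\notin2\kappa$.
\end{itemize}
All these norms are invariant under space-time translations.

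\begin{prop}[Estimates from the Small Data Theory]\label{p:known}
Let $u,v,f$ have frequencies $2^p,2^q,2^r$, let $H$ have frequency $2^q$, and
let $g\in S$.
\begin{itemize}
\item (Linear Estimates) We have
\begin{gather}
 \|u\|_S\ls\|\nabla u(0)\|_{L^2}+\|\Box u\|_N,\label{energy}\\
 \|Q_ju\|_S\ls2^{j/2}\|Q_j\nabla u\|_{L^2},\qquad
 \|Q_jH\|_{L^2}\ls2^{j/2}\|H\|_N,\label{xsb}\\
 \Big|\iint H\,\p_tv\,dx\,dt\Big|\ls\|H\|_N\|v\|_S.\label{dual}
\end{gather}
\item (Products) The space $S$ is an algebra, and
\begin{equation}\label{prod}
\begin{split}
 \|P_k(gv)\|_S&\ls2^{-\delta(q-k)_+}\|g\|_S\|v\|_S,\\
 \|P_k(gH)\|_N&\ls2^{-\delta(q-k)_+}\|g\|_S\|H\|_N.
\end{split}
\end{equation}
\item (Null Forms) If $u,v,f$ have unit norm in $S$, then
\begin{align}
 \|P_k\cQ(u,v)\|_N&\ls2^{-\delta(\max(p,q)-k)},\label{bi}\\
 \|P_k(f\cQ(u,v))\|_N&\ls2^{-\delta(\max(p,q,r)-k)}
 2^{-\delta(r-\min(p,q))_+}.\label{tri}
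\end{align}
\item (Low Modulations) For $j\le\min(p,q)+O(1)$, with
$\gamma=2^{-\delta(\max(p,q)-k)}2^{-\delta(\min(p,q)-j)}$,
\begin{align}
 2^{j/2}\|Q_j\nabla P_k(uv)\|_{L^2}&\ls\gamma\,\|u\|_S\|v\|_S,\label{lowS}\\
 \|P_k(u\,Q_jH)\|_N&\ls\gamma\,\|u\|_S\,2^{-j/2}\|Q_jH\|_{L^2}.\label{lowN}
\end{align}
If $q=k+O(1)$ and $b$ has Fourier support in $|(\tau,\xi)|\le2^{j-10}$, then
\begin{equation}\label{slowmult}
 \|bv\|_{S[k;j]}\ls\|b\|_{L^\infty}\|v\|_S.
\end{equation}
\item (Moser Estimate) If $G$ and all its derivatives are bounded, then
$\|G(g)\|_S$ is bounded in terms of $G$ and $\|g\|_S$.
\end{itemize}
\end{prop}

The bounds \eqref{energy} and \eqref{prod}--\eqref{tri} are in Theorem 3 of
\cite{Tao}. The bounds \eqref{xsb}, \eqref{lowN} and \eqref{lowS} are Lemmas 8,
10, 12 and 13 there. Estimate \eqref{dual} is (94) there, with $\p_tv$ in place
of $2^qv$. This change is harmless for $|\tau|\ls2^q$, while for
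$|\tau|\gg2^q$ only the first two kinds of atoms occur, and they pair with the
first two terms of the $S_q$ norm. Estimate \eqref{slowmult} is Lemma 9.1 of
\cite{Ta2}, and the Moser estimate is also proved in \cite{Ta2}.

We record two immediate consequences. Using \eqref{lowN} for low modulations
and \eqref{prod} for the others, we have for $H\in L^2$
\begin{equation}\label{X}
 \|P_k(uH)\|_N\ls2^{-\delta(q-k)_+}\|u\|_S
 \sum_j2^{-\delta(\min(p,q)-j)_+}2^{-j/2}\|Q_jH\|_{L^2}.
\end{equation}
Next, for $j<k-20$ let
$|v|_{k,j}=2^{k+j/2}\|Q_jP_kv\|_{L^2}+\|v\|_{S[k;j]}$. This seminorm sees only
modulations $\ls2^j$. So for any $h\in L^2$, and $b,v$ as in \eqref{slowmult},
\begin{equation}\label{kj}
 |h|_{k,j}\ls2^{k+j/2}\|h\|_{L^2},\qquad
 |bv|_{k,j}\ls\|b\|_{L^\infty}\min\big(\|v\|_S,\|Q_{<j+5}v\|_S\big).
\end{equation}

\subsection{Norms on intervals}
For a function of frequency $2^k$, the $S[J]$ norm is the infimum over its
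extensions. In general
$\|g\|_{S[J]}^2=\|g\|_{L^\infty[J]}^2+\sum_k\|P_kg\|_{S[J]}^2$, and likewise
for $\Ss[J]$. For $u$ and $H$ of frequency $2^k$ we put
\begin{align*}
 \|H\|_{N[J]}&=\sup_{J'\subset J}\|\chi_{J'}H\|_N,\\
 \|u\|_{W[J]}&=\|\nabla u\|_{L^\infty L^2[J]}+\|\Box u\|_{N[J]},\\
 \|H\|_{Z[J]}&=\inf_{H=H'+H''}\big(2^{-k/2}\|H'\|_{L^2[J]}+\|H''\|_{N[J]}\big),
\end{align*}
where $J'$ is an interval and $H',H''$ have frequency $2^k$. These three norms
increase with $J$. On smooth, rapidly decreasing functions they are continuous
in the endpoints of $J$, because $L^1L^2\subset N$.

\begin{prop}[Further Properties of the Spaces]\label{p:loc}
The following hold.
\begin{itemize}
\item (Fungibility of $N$) For non-overlapping intervals $J_n$,
\begin{equation}\label{fung}
 \sum_n\|H\|_{N[J_n]}^2\ls\|H\|_N^2.
\end{equation}
\item (Extension) A function in $S[J]$ or $\Ss[J]$ has a global extension of
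comparable norm. Hence Proposition~\ref{p:known} may be used on intervals.
\item (Strichartz and $L^2$ Bounds) If $u,v$ have frequencies $2^p,2^q$, then
\begin{gather}
 \|u\|_{\Ss[J]}\ls\|u\|_{W[J]},\label{str}\\
 \|\cQ(u,v)\|_{L^2}\ls2^{\min(p,q)/2}\|u\|_S\|v\|_S.\label{L2}
\end{gather}
\end{itemize}
\end{prop}

Versions of these facts appear in \cite{ST}. We prove them in
Section~\ref{s:loc}.

\section{The Gauge and the Main Intermediate Estimates}\label{s:new}

Let $\phi$ be a classical wave map of energy at most $E$ on an interval
$I\ni0$. A \emph{frequency envelope} for $\phi$ is a positive sequence with
\[
 \|\nabla\phi_k(0)\|_{L^2}\le c_k,\qquad c_k\le2^{\sigma|k-l|}c_l,\qquad
 \sum_kc_k^2\ls E.
\]
If $\phi$ is not constant, then
$c_k=\sum_l2^{-\sigma|k-l|}\|\nabla\phi_l(0)\|_{L^2}$ is one. Every derivative
of $\phi_k$ is $O(2^{-|k|})$ in $L^\infty L^2[I]$, with a constant depending on
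$\phi$. This justifies the infinite sums and products below.

\subsection{The gauge}
Let $\Omega_d$ be the antisymmetric matrix $(\cS^a_{bd}-\cS^b_{ad})_{a,b}$. We
suppress the contraction over $d$, and define
\begin{gather*}
 \Gamma_l=P_{<l}\,\Omega(\phi_{<l}),\qquad B_l=\Gamma_l\phi_l,\qquad
 A_l^\alpha=\Gamma_l\,\p^\alpha\phi_{<l},\\
 U_{i,l}=(1+B_i)(1+B_{i+1})\cdots(1+B_{l-1}),\qquad U_l=U_{-\infty,l},\qquad
 V_l=U_l^{-1}.
\end{gather*}
Throughout we write $k'=k-10$. Since $U_l$ has Fourier support in
$|\xi|\le3\cdot2^l$, the function
\[
 w_k=U_{k'}\phi_k
\]
has frequency $2^k$.

For antisymmetric $B$ one has $|(1+B)z|^2=|z|^2+|Bz|^2$. By Bernstein's
inequality, $\sum_l|B_l|^2\ls E$ at every point. Therefore
\begin{equation}\label{point}
 |U_{i,l}|\le e^{CE},\qquad|V_l|\le1.
\end{equation}
Also $|\nabla B_l|\ls_E2^l$, and
\begin{equation}\label{dU}
 \nabla U_l=\sum_{i<l}U_i\,\nabla B_i\,U_{i+1,l}.
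\end{equation}
It follows that $|\nabla U_l|+|\nabla V_l|\ls_E2^l$, and so
\begin{equation}\label{equiv}
 \|\nabla w_k(t)\|_{L^r}\sim_E\|\nabla\phi_k(t)\|_{L^r},\qquad2\le r\le\infty.
\end{equation}
Finally we define $\cE_k$ by the equation
\begin{equation}\label{weq}
 \Box w_k=2D_{k'}^\alpha\p_\alpha\phi_k+\cE_k,\qquad
 D_l^\alpha=\p^\alpha U_l-U_lA_l^\alpha.
\end{equation}
Energy dispersion will make $\cE_k$ small. The coefficient $D_{k'}$ depends
only on lower frequencies, and its effect will be made small by subdividing
time.

\subsection{The four propositions}
For $u$ of frequency $2^l$, we measure its action on higher frequencies by the
seminorm
\[
 \rho(u,J)=2^{-3l/4}\|\nabla u\|_{L^4L^\infty[J]}
 +2^{-l/2}\sup_v\|\cQ(u,v)\|_{L^2[J]}.
\]
The supremum is over smooth, rapidly decreasing $v$ of any frequency
$2^k\ge2^l$ with $\|v\|_{W[J]}\le1$. For vector valued functions, $\cQ$ is
taken between all pairs of components. By \eqref{str} and \eqref{L2} there is
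an absolute constant $C_0$ such that
\begin{equation}\label{rhoW}
 \rho(u,J)\le C_0\|u\|_{W[J]}.
\end{equation}

\begin{prop}[Bilinear Estimates]\label{p:bil}
The following hold for smooth, rapidly decreasing functions on $J\times\R^2$.
\begin{itemize}
\item (Comparable Frequencies) If $u,v$ have frequencies between $2^{-m}$ and
$2^m$, then
\begin{equation}\label{match}
 \|\cQ(u,v)\|_{L^2[J]}\ls_m\|u\|_{W[J]}\|v\|_{W[J]}^{3/4}
 \|\nabla v\|_{L^\infty[J]}^{1/4}.
\end{equation}
\item (Fungibility of $\rho$) Let $u_l$ have frequency $2^l$, with
$\sum_l\|u_l\|_{W[J]}^2\le1$, and let $\eta>0$. Then $J$ can be cut into
$O_\eta(1)$ intervals $J'$ such that $\sum_l\rho(u_l,J')^2\le\eta$.
\end{itemize}
\end{prop}

\begin{defn}
Let $M\ge2$ and $K\in\Z\cup\{\infty\}$. An interval $J\subset I$ is
\emph{$(M,K)$-good} if
\[
 \|w_l\|_{W[J]}\le Mc_l\quad\text{for }l<K,\qquad
 \|\Box\phi_l\|_{Z[J]}\le2c_l\quad\text{for all }l.
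\]
\end{defn}

The next two results do not use energy dispersion.

\begin{prop}[Removal of the Gauge]\label{p:gauge}
Let $J$ be $(M,K)$-good. Then for integers $k\le K$ and $-\infty\le i<k$, with
constants depending only on $E$ and $M$,
\begin{gather}
 \|\phi_k\|_{\Ss[J]}\ls\|w_k\|_{W[J]}+c_k,\label{recover}\\
 \|U_{i,k}\|_{S[J]}\ls1,\qquad
 \|\nabla V_k\|_{L^4L^\infty[J]}\ls2^{3k/4}.\label{Ubound}
\end{gather}
\end{prop}

\begin{prop}[Low-High Interactions]\label{p:lh}
There is $\eta=\eta(E,M)>0$ with the following property. If $J$ is
$(M,k)$-good and $\sum_{l<k}\rho(w_l,J)^2\le2\eta$, then
\[
 \|2D_{k'}^\alpha\p_\alpha\phi_k\|_{N[J]}
 \le\tfrac12\big(\|w_k\|_{W[J]}+c_k\big).
\]
\end{prop}

\begin{prop}[Consequences of Energy Dispersion]\label{p:disp}
There is $\epsilon(E,M)>0$ with the following property. If $I$ is
$(M,\infty)$-good and $\sup_k\|\phi_k\|_{L^\infty[I]}\le\epsilon(E,M)$, then
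for all $k$
\[
 \|\Box\phi_k\|_{Z[I]}\le c_k,\qquad
 \|\nabla\phi_k\|_{L^\infty L^2[I]}\le2c_k,\qquad\|\cE_k\|_{N[I]}\le c_k.
\]
\end{prop}

\section{Proof of the Main Theorem}\label{s:proof}

\begin{thm}[Bounds with Frequency Envelopes]\label{t:env}
There is $\epsilon_*(E)>0$ with the following property. Let $\phi$ be a
classical wave map on $I\ni0$, with energy at most $E$ and frequency envelope
$c_k$. If $\sup_k\|\phi_k\|_{L^\infty[I]}\le\epsilon_*(E)$, then
$\|\phi_k\|_{\Ss[I]}\ls_Ec_k$.
\end{thm}

\begin{proof}
We begin by fixing constants, all of which depend only on $E$.

\step{1}{The constants}
By \eqref{equiv} we can choose $M\ge2$ so that
$\|\nabla\phi_k(t)\|_{L^2}\le2c_k$ implies
\begin{equation}\label{M}
 \|\nabla w_k(t)\|_{L^2}+c_k\le\tfrac14Mc_k.
\end{equation}
Take $\eta=\eta(E,M)$ from Proposition~\ref{p:lh}. By
Proposition~\ref{p:bil} there is an integer $n$, independent of $K$, such that
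every $(M,K)$-good interval can be cut into at most $n$ intervals $J$ with
\begin{equation}\label{old}
 \sum_{l<K}\rho(w_l,J)^2\le\eta.
\end{equation}
Put $\beta=\eta/(C_0M)^2$, and fix an integer $\nu=\nu(E)$ with
$\nu\ge1+\beta^{-1}\sum_kc_k^2$. Let $M_*=n^\nu M$, and let
$\epsilon_*(E)=\epsilon(E,2M_*)$ be given by Proposition~\ref{p:disp}.

\step{2}{The bootstrap}
Let $I_T=I\cap[-T,T]$. The quantities
\[
 \sup_kc_k^{-1}\|w_k\|_{W[I_T]},\qquad
 \sup_kc_k^{-1}\|\Box\phi_k\|_{Z[I_T]}
\]
are continuous in $T$, since each term is continuous and the terms tend to zero
uniformly as $|k|\to\infty$. At $T=0$ the first is at most $M$ and the second
vanishes. So we may assume that $I$ is $(2M_*,\infty)$-good, provided we
improve the two bounds to $M_*$ and $1$.

Proposition~\ref{p:disp} improves the second bound. Together with \eqref{weq}
and \eqref{M} it also gives, for all $J\subset I$,
\[
 \|w_k\|_{W[J]}\le\tfrac14Mc_k+\|2D_{k'}^\alpha\p_\alpha\phi_k\|_{N[J]}.
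\]
By Proposition~\ref{p:lh} we obtain the implication
\begin{equation}\label{next}
 J\text{ is $(M,k)$-good},\quad\sum_{l<k}\rho(w_l,J)^2\le2\eta
 \quad\Longrightarrow\quad J\text{ is $(M,k+1)$-good}.
\end{equation}

\step{3}{Induction on frequency}
Since $\phi$ is classical, $I$ is $(M,K_0)$-good for some very negative $K_0$.
Given $K_s$, let $K_{s+1}$ be the least integer with
$\sum_{K_s\le l<K_{s+1}}c_l^2>\beta$, or $\infty$ if there is none. This
sequence reaches $\infty$ in at most $\nu$ steps.

Take an $(M,K_s)$-good interval, and cut it into at most $n$ intervals $J$
obeying \eqref{old} with $K=K_s$. Each of them is $(M,K_s)$-good. If such a $J$
is $(M,k)$-good with $K_s\le k<K_{s+1}$, then by \eqref{rhoW}
\[
 \sum_{l<k}\rho(w_l,J)^2\le\eta+(C_0M)^2\sum_{K_s\le l<k}c_l^2\le2\eta.
\]
So \eqref{next} applies, and by induction on $k$ the interval $J$ is
$(M,K_{s+1})$-good.

After at most $\nu$ rounds, $I$ has been cut into at most $n^\nu$ intervals
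which are $(M,\infty)$-good. The $W$ norm is subadditive in the interval, so
$\|w_k\|_{W[I]}\le M_*c_k$. This closes the bootstrap, and \eqref{recover} on
$I$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\epsilon(E)=\frac12\epsilon_*(E+1)$. On a compact interval $I$,
approximate $\phi$ as in Theorem~\ref{t:local}(i). By Bernstein's inequality,
Theorem~\ref{t:env} applies to $\phi^n$ for large $n$, and so
$\sum_k\|\phi_k^n\|_{\Ss[I]}^2\ls_E1$. By \eqref{wm} we have
$\Box\phi^n\to\Box\phi$ in $L^1(I\times\R^2)$. For fixed $k$ it follows that
$\Box\phi_k^n\to\Box\phi_k$ in $L^1L^2[I]$, and hence that
$\phi_k^n\to\phi_k$ in $\Ss[I]$. Since $\phi$ is bounded, Fatou's lemma gives
$\|\phi\|_{\Ss[I]}\le F(E)$.

Letting $I$ increase to $(t_1,t_2)$, we find that
$\sum_k\sup_t\|\nabla\phi_k(t)\|_{L^2}^2<\infty$. Thus the energy of
$P_{\ge K}\phi$ is small uniformly in $t$ if $K$ is large. The energy of
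$\phi_{<K}$ in a ball of radius $r$ is $O(2^{2K}r^2E)$. So
Theorem~\ref{t:local}(ii) applies with one value of $r$ at all times in
$(t_1,t_2)$, which gives the continuation.
\end{proof}

\section{The Iteration Spaces: Localization in Time}\label{s:loc}

Here we prove Proposition~\ref{p:loc}.

\begin{proof}[Proof of estimate \eqref{fung}]
It suffices to show that $\sum_n\|\chi_nH\|_N^2\ls1$ for an atom $H$, where
$\chi_n=\chi_{J_n}$. This is clear for the first kind of atom. For the other
two kinds we have $\|H\|_{L^2}\ls2^{j/2}$ by \eqref{xsb}. Split
$\chi_n=\Lambda_j\chi_n+r_n$, and note that
$\sum_n(|\Lambda_j\chi_n|+|r_n|)\ls1$. By Cauchy-Schwarz and \eqref{chi},
\[
 \sum_n\|r_nH\|_{L^1L^2}^2
 \le\sum_n\|r_n\|_{L^1}\int|r_n(t)|\,\|H(t)\|_{L^2}^2\,dt\ls1.
\]
By Minkowski's inequality, $\sum_n\|(\Lambda_j\chi_n)h\|^2\ls\|h\|^2$ both in
$L^2$ and in $L^1_{t_\omega}L^2_{x_\omega}$. Multiplication by
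$\Lambda_j\chi_n$ fixes spatial frequencies and moves modulations by at most
$2^{j-20}$. So $(\Lambda_j\chi_n)H$ is a multiple of an atom of the same kind
as $H$, plus a part of modulation $\sim2^j$, which we treat as an atom of the
second kind. The coefficients are square summable in $n$.
\end{proof}

\begin{proof}[Proof of the extension property]
Let $\zeta_k(t)$ be a cutoff, smooth at scale $2^{-k}$, which equals $1$ on $J$
and vanishes at distance $\ge2^{-k}$ from $J$. Both $\zeta_k$ and
$2^{-k}\zeta_k'$ obey \eqref{chi} for all $j$. We claim that
$\|\zeta_ku\|_S\ls\|u\|_S$ if $u$ has frequency $2^k$. For the components of
the norm with index $j$, split the cutoffs by $\Lambda_j+(1-\Lambda_j)$. The
first part essentially preserves modulation $2^j$, and obeys \eqref{slowmult}.
The second is placed in $L^2_t$, with $\nabla u$ in $L^\infty L^2$, and
\eqref{kj} is used. This proves the claim. The Strichartz norms are clearly
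preserved as well.

Now write $g=g_\infty+\sum_kP_kg$ with $g_\infty$ constant, take nearly optimal
extensions $\tilde g_k$ of $P_kg$, and set
$\tilde g=g_\infty+\sum_k\zeta_k\tilde g_k$. Only the $L^\infty$ norm remains
to be checked. Let $t$ be at distance $\sim2^{-K}$ from $J$, with nearest
endpoint $b$. Only $k\le K+O(1)$ contribute, and
$|\zeta_k\tilde g_k(t)-P_kg(b)|\ls2^{k-K}\|\tilde g_k\|_S$. Hence
$\tilde g(t)=P_{<K}g(b)+O(\|g\|_{S[J]})$.
\end{proof}

The next lemma is our means of passing from free waves to $W$.

\begin{lem}[Step Approximation]\label{l:step}
Let $u$ have frequency $2^p$, with $\Box u\in L^1L^2[J]$ and
$\|u\|_{W[J]}\le1$. Then $\nabla u=\sum_{n\ge0}X_n$ on $J$, where
$\|X_n\|_{L^\infty L^2}\ls2^{-n}$. Moreover $J$ can be cut into $O(4^n)$
intervals on each of which $X_n$ is the gradient of a free wave of frequency
$2^p$.
\end{lem}

\begin{proof}
Going from left to right, cut $J$ whenever the $N$ norm of $\Box u$ since the
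last cut reaches $2^{-n}$. By \eqref{fung} there are $O(4^n)$ cuts. On each
piece let $X^{(n)}$ be the gradient of the free wave with the same data as $u$
at the left endpoint. By \eqref{energy},
$\|\nabla u-X^{(n)}\|_{L^\infty L^2}\ls2^{-n}$. Take $X_0=X^{(0)}$ and
$X_n=X^{(n)}-X^{(n-1)}$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{str}]
Rescale to $p=0$, normalize $u$, and extend it outside $J$ by free waves. The
$S$ bound is \eqref{energy}. The Strichartz estimates for free waves handle the
exterior of $J$, and give $\|X_n\|_{L^qL^r[J]}\ls4^{n/q}2^{-n}$. This is
summable because $q\ge4$.
\end{proof}

\begin{proof}[Proof of estimate \eqref{L2}]
Let $p\le q$, normalize $u$ and $v$, and let $C$ be large. By \eqref{bi} and
\eqref{xsb}, $\|Q_{<p+C}\cQ(u,v)\|_{L^2}\ls2^{p/2}$. The term
$\cQ(Q_{<p}u,Q_{<p}v)$ has modulation $O(2^p)$, so the remaining modulations
are bounded by
\[
 \|Q_{\ge p}\nabla u\|_{L^2L^\infty}\|\nabla v\|_{L^\infty L^2}
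 +\|Q_{<p}\nabla u\|_{L^\infty}\|Q_{\ge p}\nabla v\|_{L^2}.
\]
Both terms are $O(2^{p/2})$ by Bernstein's inequality.
\end{proof}

\section{Bilinear Estimates from the Energy Flux}\label{s:bil}

Let $X=(X_\alpha)$ be a one-form on $J\times\R^2$, piecewise smooth in time and
extended by zero. We define its flux norm by
\[
 \|X\|_\cF^2=\|X\|_{L^\infty L^2}^2+\sup_{t_0,x_0,\pm}\int_{\R^2}
 \big|L_\pm^\alpha(x)X_\alpha(t_0\pm|x|,x_0+x)\big|^2dx,
\]
where $L_\pm(x)=(1,\pm x/|x|)$. For a free wave $v$, the energy identity on
light cones gives $\|\nabla v\|_\cF\ls\|\nabla v(0)\|_{L^2}$.

\begin{lem}[Flux Estimate]\label{l:cone}
If $u$ is a free wave of frequency $1$, then
\begin{equation}\label{cone}
 \|X_\alpha\p^\alpha u\|_{L^2}\ls\|\nabla u(0)\|_{L^2}\,\|X\|_\cF^{2/3}\,
 \|X\|_{L^\infty(L^2+L^\infty)}^{1/3}.
\end{equation}
\end{lem}

\begin{proof}
By symmetry between the two half-waves, it suffices to bound the operator
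$Tf=X_\alpha\p^\alpha e^{it|D|}m(|D|)f$ from $L^2(\R^2)$ to $L^2(\R^3)$, where
$m\in C_c^\infty(0,\infty)$ is real. Up to a constant, $TT^*$ has kernel
$X_\alpha(z)\cK^{\alpha\beta}(z-\tilde z)\overline{X_\beta(\tilde z)}$, where
$z=(t,x)$ and
\[
 \cK^{\alpha\beta}(t,x)=\int_0^\infty\!\!\int_{\mathbb S^1}
 e^{ir(t-x\cdot\theta)}\,(1,\theta)^\alpha(1,\theta)^\beta\,
 r^3m(r)^2\,d\theta\,dr.
\]
Put $L(t,x)=(1,\operatorname{sgn}(t)\,x/|x|)$, so that $L(-z)=L(z)$. For
$|t|\ge1$ we have
\begin{equation}\label{kernel}
 \cK^{\alpha\beta}=\kappa\,L^\alpha L^\beta+O(|t|^{-3/2}),\qquad
 |\kappa|\ls|t|^{-1/2}\psi,\qquad\psi(t,x)=\langle|t|-|x|\rangle^{-2}.
\end{equation}
Indeed, for $|x|\le|t|/2$ integration by parts in $r$ gives rapid decay. For
$|x|\ge|t|/2$, stationary phase in $\theta$ gives two leading terms, from
$\theta=\pm x/|x|$, and an error $O(|x|^{-3/2})$. The leading terms are
constant multiples of
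$(r|x|)^{-1/2}e^{ir(t\mp|x|)}L_\pm^\alpha L_\pm^\beta$, and their integrals in
$r$ decay rapidly in $t\mp|x|$.

Fix $R\ge1$ and let $\mu=\|X\|_{L^\infty(L^2+L^\infty)}$. At each fixed time
$\|Tf(t)\|_{L^2}\ls\mu\|f\|_{L^2}$, by Bernstein's inequality. So the part of
$TT^*$ with $|t-\tilde t|\le R$ has norm $O(R\mu^2)$.

In the region $|t-\tilde t|>R$, the error in \eqref{kernel} gives an operator
of norm $O(R^{-1/2}\|X\|_{L^\infty L^2}^2)$, by Cauchy-Schwarz in space and
Young's inequality in time. For the main term we test against $h\in L^2$. With
$L=L(z-\tilde z)$,
\[
 2|L^\alpha X_\alpha(z)|\,|L^\beta X_\beta(\tilde z)|\,|h(z)|\,|h(\tilde z)|
 \le|L^\alpha X_\alpha(\tilde z)|^2|h(z)|^2
 +|L^\alpha X_\alpha(z)|^2|h(\tilde z)|^2.
\]
By symmetry, the main term therefore contributes at most a constant times
\[
 R^{-1/2}\|h\|_{L^2}^2\,\sup_z\int\psi(\tilde z-z)\,
 |L^\alpha(\tilde z-z)X_\alpha(\tilde z)|^2\,d\tilde z.
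\]
Foliate by the cones $\tilde t-t=\pm(|\tilde x-x|+s)$, on which
$\psi=\langle s\rangle^{-2}$. The last integral is then $O(\|X\|_\cF^2)$.
Altogether
\[
 \|T\|^2\ls R\mu^2+R^{-1/2}\|X\|_\cF^2,
\]
and we choose $R=(\|X\|_\cF/\mu)^{4/3}$.
\end{proof}

No frequency localization is required of $X$. By scaling, for $u$ of frequency
$2^l$ we have
\begin{equation}\label{conel}
 2^{-l/2}\|X_\alpha\p^\alpha u\|_{L^2}\ls\|\nabla u(0)\|_{L^2}
 \|X\|_\cF^{2/3}\|X\|_{L^\infty L^2}^{1/3}.
\end{equation}
By adding the fluxes of the $O(4^n)$ pieces, we see that the one-forms of
Lemma~\ref{l:step} obey
\begin{equation}\label{Xn}
 \|X_n\|_\cF\ls1,\qquad\|X_n\|_{L^\infty L^2}\ls2^{-n}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:bil}]
We denote the Minkowski product of one-forms by a dot.

\step{1}{Comparable frequencies}
Normalize $u,v$ in $W[J]$, and choose $n_0\ge0$ with
$2^{-n_0}\sim_m\|\nabla v\|_{L^\infty[J]}$. Write $\nabla u=\sum Y_i$ and
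$\nabla v=\sum X_n$ as in Lemma~\ref{l:step}. Square summing \eqref{cone} over
the pieces of $Y_i$ gives
\[
 \|X\cdot Y_i\|_{L^2}\ls_m\|X\|_\cF^{2/3}\|X\|_{L^\infty(L^2+L^\infty)}^{1/3}.
\]
By \eqref{Xn} and the symmetry between $u$ and $v$, it follows that
$\|X_n\cdot Y_i\|_{L^2}\ls_m2^{-\max(n,i)/3}$. So the terms with
$\max(n,i)>n_0$ contribute $O_m((1+n_0)2^{-n_0/3})$. For the others take
$X=\sum_{n\le n_0}X_n$. This has flux norm $O(1+n_0)$, and differs from
$\nabla v$ by $O(2^{-n_0})$ in $L^\infty L^2$. So they contribute
$O_m((1+n_0)^22^{-n_0/3})$. This proves \eqref{match}.

\step{2}{Reduction of fungibility to free waves}
Let $\theta>0$ be small. By \eqref{fung} and continuity, we can cut $J$ into
$O(\theta^{-2})$ intervals on which $\sum_l\|\Box u_l\|_N^2\le\theta^2$. On each
of them, $(u_l)$ differs from a sequence of free waves by $O(\theta)$ in
$\ell^2W$. In view of \eqref{rhoW}, it suffices to treat free waves $u_l$ with
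$e_l=\|\nabla u_l\|_{L^\infty L^2}$ and $\sum e_l^2\le1$.

\step{3}{Fungibility for free waves}
For $J'\subset J$ let
\[
 \lambda_l(J')=2^{-3l/4}\|\nabla u_l\|_{L^4L^\infty[J']}
 +2^{-l/2}\sup_{\|X\|_\cF\le1}\|X\cdot\nabla u_l\|_{L^2[J']}.
\]
This is monotone and subadditive in $J'$. It is $O(e_l)$ by \eqref{conel} and
the Strichartz estimate, and $O((2^l|J'|)^{1/4}e_l)$ on short intervals by
Bernstein's inequality. So $\sum_l\lambda_l(J')^2$ is continuous in the
endpoints. Applying Lemma~\ref{l:step}, \eqref{conel} and \eqref{Xn} to the
function $v$ in the definition of $\rho$, we find
\begin{equation}\label{rholam}
 \rho(u_l,J')\ls\sum_{n\ge0}\min\big(\lambda_l(J'),2^{-n/3}e_l\big)
 \ls\big(\lambda_l(J')\,e_l\big)^{1/2}.
\end{equation}

Let $J_1,\dots,J_n$ be non-overlapping, and let $\|X^s\|_\cF\le1$. The one-form
$X=\sum_s\chi_{J_s}X^s$ has $\|X\|_\cF\le n^{1/2}$, but
$\|X\|_{L^\infty L^2}\le1$. We use this in \eqref{conel}, and apply H\"older's
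inequality in $s$ to the Strichartz term. The result is
\[
 \sum_{s=1}^n\lambda_l(J_s)^2\ls n^{2/3}e_l^2.
\]
Now cut $J$ whenever $\sum_l\lambda_l^2$ reaches $\theta^4$. The number $n$ of
cuts obeys $n\theta^4\ls n^{2/3}$, so $n\ls\theta^{-12}$. On each piece,
\eqref{rholam} gives $\sum_l\rho(u_l,J')^2\ls\theta^2$. We conclude by taking
$\theta^2\ll\eta$.
\end{proof}

\section{Bounds for the Gauge Transformation}\label{s:gauge}

Here we prove Proposition~\ref{p:gauge}. Constants depend on $E$ and $M$. The
point is that $\phi_k=V_{k'}w_k$ can be bounded in $S$ using only Lebesgue
norms of the gauge.

\step{1}{Lebesgue bounds}
Call a sequence of functions $g_l$ on $J\times\R^2$ \emph{slow} if
\[
 |g_l|+2^{-l}|\nabla g_l|\ls1,\qquad
 \|g_{l}-g_{l-1}\|_{L^4L^\infty}+2^{-l}\|\nabla g_l\|_{L^4L^\infty}\ls2^{-l/4}.
\]
This property is preserved by products, by smooth functions, and by bounded
shifts of the index. It is also preserved by $g_l\mapsto P_{<l}g_l$, since
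$\|P_lg_l\|_{L^4L^\infty}\ls2^{-l}\|\nabla g_l\|_{L^4L^\infty}$.

By \eqref{str} and \eqref{equiv} we have
$\|\nabla\phi_l\|_{L^4L^\infty}\ls2^{3l/4}$ for $l<K$. Hence $\phi_l$,
$\phi_{<l}$, $\Gamma_l$ and $B_l$ are slow for $l<K$, and
$\|B_l\|_{L^4L^\infty}\ls2^{-l/4}$. By \eqref{point}, \eqref{dU} and
$U_{l+1}-U_l=U_lB_l$, the sequences $U_l$ and $V_l$ are slow for $l\le K$. This
contains the second bound in \eqref{Ubound}. Since
$V_{l+1}-V_l=-B_lV_{l+1}$ and $\phi_l=V_{l'}w_l$, we obtain
\begin{equation}\label{Vsum}
 V_p=1+\sum_{l<p}g_lw_l\qquad(p\le k'),
\end{equation}
with a slow, tensor valued sequence $g_l$.

\step{2}{Expansion at a fixed modulation}
Extend each $w_l$ outside $J$ by free waves, and each $g_l$ as a constant in
time. Fix $j<k'$ and write $\Lambda=\Lambda_j$. We claim that
\begin{equation}\label{expand}
 \chi_JV_{k'}=b+\sum_{j-30\le l<k'}b_lw_l+r,\qquad
 \|r\|_{L^2L^\infty}\ls2^{-j/2},
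\end{equation}
where $b$ and $b_l$ are uniformly bounded and have Fourier support in
$|(\tau,\xi)|\le2^{j-10}$.

Put $a_l=\Lambda g_{\min(l,j)}$. By slowness,
$\|g_l-a_l\|_{L^4L^\infty[J]}\ls\min(2^{3l/4-j},2^{-j/4})$. Since
$\|w_l\|_{L^4L^\infty}\ls2^{-l/4}$, this gives
\[
 \|(g_l-a_l)w_l\|_{L^2L^\infty[J]}\ls2^{-j/2}2^{-|l-j|/4}.
\]
For $l<j-30$ the function $(1-\Lambda)w_l$ has modulation $\gtrsim2^j$. Its $S$
bound and Bernstein's inequality give
$\|(1-\Lambda)w_l\|_{L^2L^\infty}\ls2^{l-3j/2}$. So by \eqref{Vsum} we have on
$J$, up to an error $O(2^{-j/2})$ in $L^2L^\infty$,
\[
 V_{k'}=a+\sum_{j-30\le l<k'}a_lw_l,\qquad
 a=1+\sum_{l<j-30}\Lambda g_l\,\Lambda w_l.
\]
For $l<j$ we have $|(1-\Lambda)g_l|+|(1-\Lambda)w_l|\ls2^{l-j}$, so
$a=V_{j-30}+O(1)$ on $J$. Also $|\nabla a|\ls2^j$ everywhere. Therefore
$|a|\ls1+2^j\operatorname{dist}(t,J)$.

Take $b=(\Lambda\chi_J)a$ and $b_l=(\Lambda\chi_J)a_l$. The function
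$\chi_J-\Lambda\chi_J$ decays rapidly, at scale $2^{-j}$, away from the
endpoints of $J$. So $b$ is bounded, and $(\chi_J-\Lambda\chi_J)a$ can be put
into $r$. The same holds for $(\chi_J-\Lambda\chi_J)\sum a_lw_l$, by
\eqref{chi} with $q=4$. This proves \eqref{expand}.

\step{3}{Proof of \eqref{recover}}
Extend $\phi_k$ outside $J$ by free waves, multiply by the cutoff $\zeta_k$ of
Section~\ref{s:loc}, and call the result $\Phi$. Let $e=\|w_k\|_{W[J]}+c_k$. By
\eqref{str} and \eqref{equiv}, the energy and Strichartz norms of $\Phi$ are
$O(e)$. Moreover
\[
 \|\Box\Phi-\chi_J\Box\phi_k\|_{L^2}\ls2^{k/2}e,\qquad
 \|\Phi-\chi_JV_{k'}w_k\|_{L^2}\ls2^{-3k/2}e.
\]
For $j\ge k-30$, the first of these, the $Z$ bound and \eqref{xsb} give
\[
 2^{j/2}\|Q_j\nabla\Phi\|_{L^2}\ls2^{-j/2}\|Q_j\Box\Phi\|_{L^2}\ls e.
\]
It remains to bound $|\Phi|_{k,j}$ for $j<k-20$; the dyadic indices adjacent to
$k$ are treated identically. We insert \eqref{expand} and use \eqref{kj}. The
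terms $\Phi-\chi_JV_{k'}w_k$ and $rw_k$ are $O(2^{-k-j/2}e)$ in $L^2$, which
suffices. Next, $|bw_k|_{k,j}\ls\|w_k\|_S\ls e$. Finally, by \eqref{xsb} and
\eqref{lowS},
\[
 |b_lw_lw_k|_{k,j}\ls\|Q_{<j+5}(w_lw_k)\|_S\ls2^{-\delta(l-j)}e,
\]
which can be summed over $l\ge j-30$.

\step{4}{The $S$ bound for $U$}
We now know that $\|\phi_l\|_{S[J]}\ls c_l$ for $l<K$. So $\phi_{<l}$ is
bounded in $S[J]$, and by the Moser estimate so is $\Gamma_l$. Write
\[
 U_{i,k}=1+\sum_{i\le l<k}U_{i,l}\Gamma_l\phi_l.
\]
The $l$-th term has Fourier support in $|\xi|\ls2^l$. By \eqref{prod}, its part
at frequency $2^q$ has norm $O(2^{-\delta|l-q|}c_l\|U_{i,l}\|_{S[J]})$. Young's
inequality and \eqref{point} give
\[
 \|U_{i,k}\|_{S[J]}^2\ls1+\sum_{i\le l<k}c_l^2\,\|U_{i,l}\|_{S[J]}^2.
\]
Since $\sum c_l^2\ls E$, the discrete Gronwall inequality finishes the proof.
\qed

\section{The Low-High Interactions}\label{s:lh}

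Here we prove Proposition~\ref{p:lh}. Norms are taken on $J$, and constants
depend on $E$ and $M$. Adapting a notation of \cite{Tao}, we write
$\cL(u_1,\dots,u_n)$ for any expression
\[
 \int g_\theta\,u_1^{y_1(\theta)}\cdots u_n^{y_n(\theta)}\,d\theta,\qquad
 \int\|g_\theta\|_S\,d\theta\ls1,
\]
where $\theta$ ranges over a measure space and $g_\theta$ is tensor valued.
When the arguments carry an index $\alpha$, the coefficients and translations
do not depend on it. This class is preserved by Littlewood-Paley multipliers,
and by multiplication with functions bounded in $S$.

\step{1}{The form of $D$}
By the chain rule and the Moser estimate, each of $\p^\alpha\Gamma_l$,
$\p^\alpha B_l$ and $A_{l+1}^\alpha$ has the form
$\sum_{i\le l}\cL(\p^\alpha\phi_i)$. By \eqref{dU} and \eqref{Ubound},
\begin{equation}\label{dUL}
 \p^\alpha U_l=\sum_{i<l}(l-i)\,\cL(\p^\alpha\phi_i).
\end{equation}
In the increment of $D$ the two terms $U_l\Gamma_l\p^\alpha\phi_l$ cancel,
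leaving
\[
 D_{l+1}^\alpha-D_l^\alpha=(\p^\alpha U_l)B_l+U_l(\p^\alpha\Gamma_l)\phi_l
 -U_lB_lA_{l+1}^\alpha-U_l(\Gamma_{l+1}-\Gamma_l)\p^\alpha\phi_{<l+1}.
\]
Here $\Gamma_{l+1}-\Gamma_l=P_l\Omega(\phi_{<l+1})+\cL(\phi_l)$, and
\[
 \|P_l\Omega(\phi_{<l+1})\|_S
 \ls2^{-l}\|\Omega'(\phi_{<l+1})\nabla_x\phi_{<l+1}\|_S\ls c_l.
\]
So $D_{k'}^\alpha$ is a finite sum of expressions
\begin{equation}\label{Dform}
 \sum_{i\le l<k'}(1+l-i)\,\cL(f_l,\p^\alpha\phi_i),
\end{equation}
in which $f_l$ has frequency $2^l$ and $\|f_l\|_S\ls c_l$.

\step{2}{The null form in $L^2$}
Let $\rho_i=\rho(w_i,J)$ and $e=\|w_k\|_{W[J]}+c_k$. For $i<k'$ we claim that
$H=\chi_J\cQ(\phi_i^y,\phi_k)$ obeys
\[
 \|H\|_{L^2}\ls2^{i/2}\rho_ie,
\]
uniformly in $y$. Substitute $\phi_i=V_{i'}w_i$ and $\phi_k=V_{k'}w_k$. If
neither derivative falls on $V$, the claim follows from the definition of
$\rho$. The other terms are bounded by
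\begin{multline*}
 \|\nabla V_{i'}\|_{L^4L^\infty}\|w_i\|_{L^4L^\infty}
 \|\nabla\phi_k\|_{L^\infty L^2}\\
 +\|\nabla w_i\|_{L^4L^\infty}\|\nabla V_{k'}\|_{L^4L^\infty}
 \|w_k\|_{L^\infty L^2}\ls\big(2^{i/2}+2^{3i/4-k/4}\big)\rho_ie.
\end{multline*}

\step{3}{Summation}
By \eqref{bi} and \eqref{recover} we also have $\|H\|_N\ls c_ie$. With
\eqref{xsb} this gives
\[
 2^{-j/2}\|Q_jH\|_{L^2}\ls\min\big(c_i,2^{(i-j)/2}\rho_i\big)\,e
 \le2^{\delta(i-j)/2}c_i^{1-\delta}\rho_i^\delta\,e.
\]
Inserting this in \eqref{X}, we get
\[
 \|f_lH\|_N\ls2^{-\delta(l-i)/2}\,c_l\,c_i^{1-\delta}\rho_i^\delta\,e,
\]
and the same holds for translates of $f_l$. Both $f_lH$ and
$D_{k'}^\alpha\p_\alpha\phi_k$ have frequency $2^k$, so \eqref{prod} disposes
of the coefficients in \eqref{Dform}. By the inequalities of Young and
H\"older,
\[
 \|D_{k'}^\alpha\p_\alpha\phi_k\|_{N[J]}
 \ls\Big(\sum_{i<k}\rho_i^2\Big)^{\delta/2}e.
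\]
It remains to choose $\eta$ small. \qed

\section{Balanced Interactions and Energy Dispersion}\label{s:disp}

Here we prove Proposition~\ref{p:disp}. Norms are taken on $I$, we write
$\chi=\chi_I$, and constants depend on $E$ and $M$. By
Proposition~\ref{p:gauge} we have $\|\phi_k\|_{\Ss}\ls c_k$. Thus $\phi$,
$\phi_{<k}$, smooth functions of these, and $U_{i,k}$ are all bounded in $S$.

Suppose that $\sup_k\|\phi_k\|_{L^\infty}\le\epsilon$. We write $o(1)$ for a
quantity which tends to zero with $\epsilon$ when $E$ and $M$ are fixed,
uniformly in $\phi$, $I$, the frequencies, and all translations. For $o_m(1)$
the rate may also depend on $m$.

\subsection{The paradifferential equation}
Call a function \emph{balanced} at frequency $2^k$ if it is a sum
$\sum_{p,q}R_{pq}$ of functions of frequency $2^k$ such that
\begin{equation}\label{bal}
 R_{pq}=\cL(\p^\alpha\phi_p,\p_\alpha\phi_q),\qquad
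 \|R_{pq}\|_N\ls2^{-\delta(|p-k|+|q-k|)}c_k.
\end{equation}
Since $\sigma\ll\delta$, it is enough to verify this bound with $c_pc_q$ in
place of $c_k$.

\begin{lem}\label{l:para}
We have $\Box\phi_k=-2A_{k'}^\alpha\p_\alpha\phi_k+R_k$, with $R_k$ balanced at
frequency $2^k$.
\end{lem}

\begin{proof}
Suppose that $f=\sum_rP_rf$ obeys
\begin{equation}\label{high}
 \|f\|_S\ls1,\qquad\|P_rf\|_S\ls2^{-\delta(k-r)_+}.
\end{equation}
Then $P_k(f\cQ(\phi_p,\phi_q))$ obeys \eqref{bal}, as does any version with
translated factors. This follows by summing \eqref{tri} in $r$. Indeed, for
the nonzero terms the exponent
\[
 (k-r)_++(\max(p,q,r)-k)+(r-\min(p,q))_+
\]
is at least $\max(|p-k|,|q-k|,|r-k|)-O(1)$.

Let $G$ be a component of $\cS$, and put $\bar G=P_{<k'}G(\phi_{<k'})$. Then
$G(\phi)-\bar G$ is the sum of $P_{\ge k'}G(\phi_{<k'})$ and
$g\,P_{\ge k'}\phi$ for some $g$ bounded in $S$. By \eqref{prod} it obeys
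\eqref{high}. So in $P_k(G(\phi)\cQ(\phi_p,\phi_q))$ we may replace $G(\phi)$
by $\bar G$.

After this replacement the terms with $p,q<k'$ vanish. Those with $p,q\ge k'$
obey \eqref{bal}, by \eqref{bi} and \eqref{prod}. For $p<k'$ consider
\[
 P_k\big(\bar G\cQ(\phi_p,\phi_q)\big)-\bar G\cQ(\phi_p,P_k\phi_q).
\]
This has frequency $2^k$, and vanishes unless $q=k+O(1)$. It is the integral in
$y$, against the kernel of $P_k$, of
\[
 (\bar G^y-\bar G)\,\cQ(\phi_p^y,\phi_q^y)
 +\bar G\,\cQ(\phi_p^y-\phi_p,\phi_q^y).
\]
The function $\bar G^y-\bar G$ obeys \eqref{high} with an extra factor
$1+2^k|y|$, and $\|\phi_p^y-\phi_p\|_S\ls2^p|y|c_p$. So this commutator obeys
\eqref{bal} as well.

By \eqref{wm} and the symmetry of $\cS$, we have modulo balanced terms
\[
 \Box\phi_k^a\equiv-2\bar\cS^a_{bd}\,\cQ(\phi_{<k'}^d,\phi_k^b).
\]
Since $\cS_{ad}(\phi)$ is normal and $\p_\alpha\phi$ is tangent, the same
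reductions give
\[
 0=P_k\big(\cS^b_{ad}(\phi)\,\cQ(\phi_{<k'}^d,\phi^b)\big)
 \equiv\bar\cS^b_{ad}\,\cQ(\phi_{<k'}^d,\phi_k^b).
\]
Adding twice the second relation to the first proves the lemma.
\end{proof}

\subsection{Smallness in $L^2$}
We claim that
\begin{equation}\label{smallL2}
 \|\cQ(\phi_p^y,\phi_q)\|_{L^2}\le o_m(1)\,2^{k/2}c_k
 \qquad\text{if }|p-k|,|q-k|\le m.
\end{equation}
Rescale to $k=0$, and let constants depend on $m$. If $|I|\le\epsilon^{1/2}$,
the inequalities of H\"older and Bernstein suffice. Otherwise, note that
$\|\Box\phi(t)\|_{L^1}\ls E$, so that $|\p_t^2\phi_q|\ls1$. Taylor's formula
with step $\frac12\epsilon^{1/2}$ gives $|\p_t\phi_q|\ls\epsilon^{1/2}$. By
\eqref{equiv} it follows that $|\nabla w_q|\ls\epsilon^{1/2}$.

For scalar $v$ of frequency $\sim_m1$ we have the identity
\[
 U_{p'}\cQ(\phi_p,v)=\cQ(w_p,v)-\cQ(U_{p'},v)\phi_p.
\]
By \eqref{L2} and \eqref{Ubound}, $\|\cQ(U_{p'},v)\|_{L^2}\ls\|v\|_S$. So
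\eqref{point} yields
\[
 \|\cQ(\phi_p,v)\|_{L^2}\le\|\cQ(w_p,v)\|_{L^2}+O(\epsilon\|v\|_S).
\]
We use this once in each argument, and apply \eqref{match} to
$\cQ(w_p^y,w_q)$. This proves \eqref{smallL2}.

Now apply \eqref{smallL2} to those terms in Lemma~\ref{l:para} whose indices
are within $m$ of $k$. The rest of $A_{k'}^\alpha\p_\alpha\phi_k$ is
$O(2^{(k-m)/2}c_k)$ in $L^2$, by \eqref{L2}. The rest of $R_k$ is
$O(2^{-\delta m}c_k)$ in $N$. Taking $m$ large and then $\epsilon$ small, we
obtain
\begin{equation}\label{smallZ}
 \|\Box\phi_k\|_Z\le o(1)\,c_k.
\end{equation}
This gives the first bound of Proposition~\ref{p:disp}. The other two rest on
the following consequence.

\begin{lem}\label{l:fbox}
If $f$ has frequency $2^p$, then
\[
 \|P_q(f\,\Box\phi_i)\|_N
 \le o(1)\,2^{(i-p)_+/2}\,2^{-\delta|q-i|}\,\|f\|_S\,c_i.
\]
\end{lem}

\begin{proof}
Let $\|f\|_S=1$. In the equation for $\phi_i$ from Lemma~\ref{l:para}, estimate
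$\Gamma_{i'}\cQ(\phi_l,\phi_i)$ in $L^2$ if $l\le j$, and in $N$ if $j<l<i'$.
With \eqref{xsb} this gives
\[
 2^{-j/2}\|Q_j(\chi\Box\phi_i)\|_{L^2}\ls(1+(i-j)_+)\,c_i.
\]
By \eqref{smallZ} we can write $\chi\Box\phi_i=H'+H''$, where
$2^{-i/2}\|H'\|_{L^2}+\|H''\|_N\le\mu c_i$ and $\mu=o(1)$. Hence
\[
 2^{-j/2}\|Q_jH'\|_{L^2}\ls\min\big(1+(i-j)_+,\,\mu2^{(i-j)/2}\big)c_i
 \le(1+(i-j)_+)\,\mu^\delta2^{\delta(i-j)/2}c_i.
\]
Using \eqref{X} for $H'$ and \eqref{prod} for $H''$, we get
\begin{equation}\label{first}
 \|P_q(f\,\Box\phi_i)\|_N\ls\mu^\delta\,2^{(i-p)_+/2}\,2^{-\delta(i-q)_+}c_i.
\end{equation}

This proves the lemma unless $s=q-i$ is large, in which case $p=q+O(1)$. We
then use the equation for $\phi_i$ again. By \eqref{tri} and \eqref{prod}, the
term $fA_{i'}^\alpha\p_\alpha\phi_i$ contributes $O(2^{-\delta s}c_i)$. For the
same reason, each of the $O(s^2)$ terms $fR_{ab}$ with $|a-i|+|b-i|\le s/2$
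contributes $O(2^{-\delta s/2}c_ac_b)$. The other terms $fR_{ab}$ contribute
$O(s2^{-\delta s/2}c_i)$ in total, by \eqref{bal} and \eqref{prod}. Thus
$\|P_q(f\Box\phi_i)\|_N\ls2^{-\delta s/4}c_i$, and we take the geometric mean
with \eqref{first}.
\end{proof}

\subsection{The energy of each frequency}
Let $f$ be the matrix of the orthogonal projection onto the normal space of
$\cM$ at $\phi$, and let $f_p=P_pf$. By the Moser estimate $\|f\|_S\ls1$. Since
$f\Box\phi=\Box\phi$ and $f\p_t\phi=0$,
\[
 \frac12\frac{d}{dt}\|\nabla\phi_k\|_{L^2}^2
 =\langle\Box\phi,P_k^2\p_t\phi\rangle
 =\langle\Box\phi,[f,P_k^2]\p_t\phi\rangle
 =\sum_{i,p,q}\langle\Box\phi_i,[f_p,P_k^2]\p_t\phi_q\rangle.
\]
We integrate from $0$ to $t$, and estimate each term by \eqref{dual} and
Lemma~\ref{l:fbox}.

If $p<k'$, then $i,q=k+O(1)$. The commutator is the integral of
$(f_p-f_p^y)\p_t\phi_q^y$ against the kernel of $P_k^2$, so it gains a factor
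$2^{p-k}$. These terms contribute $o(1)\sum_{p<k'}2^{(p-k)/2}c_k^2$.

If $p\ge k'$, we treat the two halves of the commutator separately. In each
nonzero term, one of $i,q$ equals $k+O(1)$, and
$i-O(1)\le p\le\max(i,q)+O(1)$. So for given $i,q$ there are $O(1+|i-q|)$
values of $p$, each contributing $o(1)2^{-\delta|i-q|}c_ic_q$. The sum is again
$o(1)c_k^2$. Therefore
\[
 \big|\|\nabla\phi_k(t)\|_{L^2}^2-\|\nabla\phi_k(0)\|_{L^2}^2\big|
 \le o(1)\,c_k^2,
\]
which gives the second bound of Proposition~\ref{p:disp}.

\subsection{Smallness in $N$}
We first show that
\begin{equation}\label{smallN}
 \sum_r\|P_r\cQ(\phi_p^y,\phi_q)\|_N\le o_m(1)\,c_k
 \qquad\text{if }|p-k|,|q-k|\le m.
\end{equation}
Rescale to $k=0$. By \eqref{bi} the tails of the sum are uniformly small, so we
may fix $r$ and let constants depend on $m$ and $r$. Let $u,v$ be extensions of
components of $\phi_p^y,\phi_q$, with $\Ss$ norms $O(c_0)$. Put
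$H=\chi P_r\cQ(u,v)$ and $z=P_r(uv)$, and let $j$ be very negative.

By \eqref{smallL2} we have
$\|Q_{\ge j}H\|_N\ls2^{-j/2}\|H\|_{L^2}\le2^{-j/2}o_m(1)c_0$. For the low
modulations we use the identity
\[
 2H=\chi\Box z-\chi P_r(u\Box v+v\Box u).
\]
The last term is $o_m(1)c_0$ in $N$, by Lemma~\ref{l:fbox}. At frequency $2^r$
the operator $Q_{<j}$ has an integrable kernel, so applying it to this term
costs only a constant depending on $j$.

Next, $\chi\Box z-\Box(\chi z)$ is a signed sum of the terms
$\delta_a(t)\p_tz(a)$ and $\delta_a'(t)z(a)$, where $a$ is an endpoint of $I$
and $\delta_a$ is the Dirac mass. For $h(x)$ of frequency $2^r$,
\[
 Q_{<j}(\delta_ah)=\sum_\pm2^j\varphi(2^j(t-a))\,e^{\pm i(t-a)|D|}h
\]
with a fixed Schwartz function $\varphi$. So after applying $Q_{<j}$, the
boundary terms have $L^1L^2$ norm $\ls\|\nabla z(a)\|_{L^2}\ls\epsilon c_0$.

Finally, $\|z\|_{L^4L^2}\ls\|u\|_{L^4L^\infty}\|v\|_{L^\infty L^2}\ls c_0$. For
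$i<j$ we split $\chi=\Lambda_i\chi+(\chi-\Lambda_i\chi)$. Then \eqref{lowS} and
\eqref{chi} give
\[
 \|Q_i(\chi z)\|_{L^2}\ls\sum_{|l-i|\le3}\|Q_lz\|_{L^2}
 +2^{-i/4}\|z\|_{L^4L^2}\ls2^{-i/2}2^{\delta i}c_0.
\]
Hence
$\|Q_{<j}\Box(\chi z)\|_N\ls\sum_{i<j}2^{i/2}\|Q_i(\chi z)\|_{L^2}
\ls2^{\delta j}c_0$. Altogether
\[
 \|H\|_N\ls\big(2^{\delta j}+C_j\,o_m(1)\big)c_0.
\]
Choosing first $j$ and then $\epsilon$, we obtain \eqref{smallN}.

We can now estimate $\cE_k$. By \eqref{weq} and Lemma~\ref{l:para},
\[
 \cE_k=U_{k'}R_k+(\Box U_{k'})\phi_k,
\]
and both terms have frequency $2^k$. For the terms of $R_k$ with indices within
$m$ of $k$ we use \eqref{smallN} and \eqref{prod}, and for the others
\eqref{bal}. Taking $m$ large gives $\|U_{k'}R_k\|_N\le o(1)c_k$.

For the second term we differentiate \eqref{dU} once more. As in \eqref{dUL},
the chain rule gives
\[
 \Box U_{k'}=\sum_{p<k'}(k-p)\,\cL(\Box\phi_p)
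 +\sum_{p\le q<k'}(k-p)^2\,\cL(\p^\alpha\phi_p,\p_\alpha\phi_q).
\]
Multiply by $\phi_k$, and remove the coefficients by \eqref{prod}. By
Lemma~\ref{l:fbox}, the first sum contributes
$o(1)\sum_{p<k'}(k-p)2^{-\delta(k-p)}c_k$. In the second sum, \eqref{tri} gives
$\|\phi_k\cQ(\phi_p^y,\phi_q^{\tilde y})\|_N\ls2^{-\delta(k-p)}c_k$. So the
terms with $p<k-m$ contribute $O(2^{-\delta m/2}c_k)$. The remaining terms
contribute $o_m(1)c_k$, by \eqref{smallN} and \eqref{prod}. Thus
$\|\cE_k\|_N\le o(1)c_k$. This completes the proof of
Proposition~\ref{p:disp}, and with it the proof of Theorem~\ref{t:main}. \qed

\begin{thebibliography}{99}

\bibitem{BG} H. Bahouri and P. G\'erard, \emph{High frequency approximation of
solutions to critical nonlinear wave equations}, Amer. J. Math. \textbf{121}
(1999), 131--175.

\bibitem{CH} T. Candy and S. Herr, \emph{On the division problem for the wave
maps equation}, Ann. PDE \textbf{4} (2018), arXiv:1807.02066.

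\bibitem{CET} P. Constantin, W. E and E. Titi, \emph{Onsager's conjecture on
the energy conservation for solutions of Euler's equation}, Comm. Math. Phys.
\textbf{165} (1994), 207--209.

\bibitem{KRT} S. Klainerman, I. Rodnianski and T. Tao, \emph{A physical space
approach to wave equation bilinear estimates}, J. Anal. Math. \textbf{87}
(2002), 299--336.

\bibitem{KT} H. Koch and D. Tataru, \emph{Dispersive estimates for principally
normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58}
(2005), 217--284.

\bibitem{Kr} J. Krieger, \emph{Global regularity of wave maps from $\R^{2+1}$
to $H^2$. Small energy}, Comm. Math. Phys. \textbf{250} (2004), 507--580.

\bibitem{KS} J. Krieger and W. Schlag, \emph{Concentration compactness for
critical wave maps}, EMS Monographs in Mathematics, 2012.

\bibitem{ST} J. Sterbenz and D. Tataru, \emph{Energy dispersed large data wave
maps in $2+1$ dimensions}, Comm. Math. Phys. \textbf{298} (2010), 139--230.

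\bibitem{ST2} J. Sterbenz and D. Tataru, \emph{Regularity of wave-maps in
dimension $2+1$}, Comm. Math. Phys. \textbf{298} (2010), 231--264.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in
two dimensions}, Comm. Math. Phys. \textbf{224} (2001), 443--544.

\bibitem{TaoB} T. Tao, \emph{Endpoint bilinear restriction theorems for the
cone, and some sharp null form estimates}, Math. Z. \textbf{238} (2001),
215--268.

\bibitem{TaoI} T. Tao, \emph{An inverse theorem for the bilinear $L^2$
Strichartz estimate for the wave equation}, arXiv:0904.2880.

\bibitem{Tao37} T. Tao, \emph{Global regularity of wave maps III--VII},
preprints, 2008--2009. Part III is arXiv:0805.4666 and Part VII is
arXiv:0908.0776.

\bibitem{Ta1} D. Tataru, \emph{On global existence and scattering for the wave
maps equation}, Amer. J. Math. \textbf{123} (2001), 37--77.

\bibitem{Ta2} D. Tataru, \emph{Rough solutions for the wave maps equation},
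Amer. J. Math. \textbf{127} (2005), 293--377.

\bibitem{Wo} T. Wolff, \emph{A sharp bilinear cone restriction estimate}, Ann.
of Math. \textbf{153} (2001), 661--698.

\end{thebibliography}

\end{document}
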